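\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Obstructions to smoothing orbicurves via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{orbifold Floer theory, ghost bubble, residue}
\subjclass[2020]{Primary 53D45; Secondary 32Q65, 57R18.}

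\begin{document}

\begin{abstract}
We give a short proof of the theorem of Honda, Krutowski, Tian and Yuan which obstructs the smoothing of nodal orbicurves with a ghost on a cyclic quotient singularity. Interior and boundary ghosts are both handled by one residue identity, which follows from Stokes' theorem and the inequalities of Wirtinger and Poincar\'e. No gluing analysis is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about Gromov limits of pseudoholomorphic orbicurves in a global quotient $[M/G]$. When several stacky points collide, the limit acquires a constant component, called an \emph{orbighost}. Honda, Krutowski, Tian and Yuan \cite{HKTY} proved that holomorphic $1$-forms on the orbighost force a Taylor coefficient of the main component to vanish at the node. They used this to construct a bulk-deformed wrapped Fukaya category of $T^*[X/G]$ and to compare it with an orbifold Hecke algebra. Our purpose is to prove their obstruction theorem by elementary means.

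For manifolds, obstructions of this kind go back to Ionel \cite{Io}, and were developed in genus one and two by Zinger \cite{Zi} and Niu \cite{Ni}. There are two approaches in arbitrary genus. Doan--Walpuski \cite{DW} build a Kuranishi model by gluing and compute the leading term of the obstruction map. Ekholm--Shende \cite{ES} combine Fourier analysis on the necks with a Carleman similarity principle and the Riemann--Hurwitz formula. For algebraic targets, the genus one obstruction of Vakil \cite{Va} was extended by Rezaee--Swaminathan \cite{RS}, who express it in terms of residues. The proof in \cite[Sections 5.2--5.4]{HKTY} is an equivariant form of \cite{DW}. It involves a two-step gluing, together with a modification of the curves, of the almost complex structures and of the boundary conditions which localizes the problem. Here we work directly with the given curves.

\subsection{The obstruction theorems}\label{subsec: statements}

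Let a finite group $G$ act on a symplectic manifold $(M,\omega)$, preserving $\omega$ and a tame almost complex structure $J_0$. Let $H\subset G$ be cyclic, let $\Y$ be a component of $M^H$, and let $y\in\Y$ have stabilizer $H$. For a character $\chi$ of $H$, let $N_\chi$ be the $\chi$-isotypic part of the normal space to $\Y$ at $y$. We assume that $J_0$ is \emph{adapted} as in \cite{HKTY}. Near $y$ this provides, for each $\chi$, an $H$-invariant almost complex submanifold $V_\chi\ni y$ with
$$T_yV_\chi=T_y\Y\oplus N_\chi,$$
and an $H$-equivariant $J_0$-holomorphic retraction $\pi_\chi$ onto $V_\chi$.

Let $u_\nu\colon\Sigma_\nu\to M$ be $G$-equivariant $J_\nu$-holomorphic maps which represent smooth orbicurves $[\Sigma_\nu/G]\to[M/G]$. The $J_\nu$ are domain-dependent, converge in $C^\infty$, and agree with $J_0$ near the stacky points and on the forming ghost; see (J) in Section~\ref{subsec: necks}. Suppose that $u_\nu$ Gromov converges to
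$$u_\bullet\cup u_\gh\colon\Sigma_\bullet\cup\Sigma_\gh\to M,$$
where $\mathscr{C}_\gh=[\Sigma_\gh/G]$ is connected, is mapped to $[y]$, and meets $[\Sigma_\bullet/G]$ in a single balanced node $\ddot n$. Let $\Sigma_y\subset\Sigma_\gh$ be the part which is mapped to $y$, and fix a node $p\in\Sigma_y$ over $\ddot n$.

The ghost is an \emph{interior ghost} if $\mathscr{C}_\gh$ is closed. In this case let $d$ be the order of the stabilizer of $p$, and let $h\in H$ be the generator of this stabilizer which acts on $T_p\Sigma_\bullet$ by $\zeta_d=e^{2\pi i/d}$. Define $k\in\{1,\dots,d\}$ by $\chi(h)=\zeta_d^k$. In a coordinate $w$ on $\Sigma_\bullet$ centered at $p$ and a chart of $V_\chi$ centered at $y$, equivariance gives
\begin{equation}\label{eq: expansion}
\pi_\chi\circ u_\bullet(w)=a\,w^k+O(|w|^{k+1}),\qquad a\in T_yV_\chi;
\end{equation}
see Section~\ref{subsec: interior}. We write $H^{1,0}(\Sigma_y)_\chi$ for the space of holomorphic $1$-forms $\eta$ on which $H$ acts by $\chi$, that is, $(g^{-1})^*\eta=\chi(g)\eta$ for $g\in H$.

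The ghost is a \emph{boundary ghost} if $\ddot n$ is a boundary node. In this case the boundary condition near $\Sigma_y$ is an $H$-invariant embedded Lagrangian $L\ni y$, and we fix an $H$-invariant inner product on $T_yL$. We write $H^{1,0}_\R(\Sigma_y)$ for the space of holomorphic $1$-forms which are real along the boundary.

The following is \cite[Theorem 1.1]{HKTY}.

\begin{theorem}\label{thm: main}
In the above situation:
\begin{enumerate}
\item Suppose that the ghost is interior, that $\ddot n$ is stacky, and that some $\eta\in H^{1,0}(\Sigma_y)_\chi$ vanishes to order exactly $k-1$ at $p$. Then the $\chi$-isotypic component of $a$ is zero. If $k<d$, then $a=0$, so the whole jet $j^k_p(\pi_\chi\circ u_\bullet)$ vanishes.
\item Suppose that the ghost is a boundary ghost. Then for every $\Theta\in(H^{1,0}_\R(\Sigma_y)\otimes T_yL)^H$,
$$\langle du_\bullet(\xi),\Theta(\xi')\rangle=0\qquad\text{for all }\xi\in T_p\partial\Sigma_\bullet,\ \xi'\in T_p\partial\Sigma_y.$$
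In particular, if $\Theta=\eta\otimes v$ and $\eta(p)\neq0$, then $\langle du_\bullet(p),v\rangle=0$.
\end{enumerate}
\end{theorem}

We also recover \cite[Theorem 1.2]{HKTY}, which is the form of the obstruction used for the Hecke algebra computation. We do not reprove that computation. As in the proof given in \cite{HKTY}, the ghost in this second theorem is smooth.

\begin{theorem}\label{thm: type A}
Suppose that $\Y$ is a compound $A_{m-1}$-singularity, so that $H\cong\mu_m$ acts on the normal space by $\chi\oplus\chi^{-1}$ with $\chi$ faithful. Let $\mathscr{C}_\gh$ be a smooth orbisphere or orbidisk with at least two stacky points other than $\ddot n$; for an orbisphere this is the stability condition.
\begin{enumerate}
\item If the ghost is interior and $\ddot n$ is stacky, then the jet in Theorem~\ref{thm: main}(1) vanishes for at least one of $\chi$ and $\chi^{-1}$.
\item If the ghost is a boundary ghost, then $\langle du_\bullet(p),v\rangle=0$ for every $v$ in the plane $W\subset T_yL$ of vectors normal to $\Y$.
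\end{enumerate}
\end{theorem}

\begin{remark}
The statement in \cite{HKTY} uses the complex conjugates of the forms in (2). It also lists a third alternative, a non-stacky interior node, for which nothing is asserted. When $k=d$, the vanishing of the jet has to be understood as the vanishing of its $\chi$-component. This is the component tested in \cite[Section 5.4]{HKTY}, and Example~\ref{ex: k=d} shows that the component along $\Y$ can be nonzero.
\end{remark}

\begin{remark}
In Theorem~\ref{thm: main} the ghost may have any genus, and it may be nodal. The body of the paper treats smooth ghosts, which is the setting of \cite[Section 5.2]{HKTY}. The additional estimate needed for nodal ghosts is in Appendix~\ref{app: nodal}.
\end{remark}

\subsection{The method}

Write $u_\nu$ in a chart as a map $f$ to $\C^n$, and let $\tau$ be the gluing parameter of the domain. We integrate $\tau^{-k}f\eta$ over circles of radius $r$ around the nodes, on the side of the main component. In the limit this reads off the coefficient $a$. If $f$ were holomorphic, the integral would be zero by Cauchy's theorem. In general it is the integral of $\tau^{-k}\,\dbar f\wedge\eta$ over the ghost and the necks. The point is that $\dbar f$ is \emph{quadratically} small in $f$, so we do not need to know the exact rate at which $f$ decays along the necks. Any rate $|w|^\gamma$ with $\gamma$ slightly less than $k$ suffices. Such a rate follows from Wirtinger's inequality, because equivariance removes the Fourier modes $1,\dots,k-1$.

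The individual ingredients have precedents. Deriving energy decay from an isoperimetric inequality is Morrey's method \cite{Mo}, and it is standard for pseudoholomorphic curves \cite[Chapter 4]{MS}. The pairing with holomorphic $1$-forms appears in \cite[Lemma 5.47]{DW} and \cite{HKTY}, and our residue identity is an analytic counterpart of the obstruction in \cite{RS}. Boundary ghosts are reduced to closed ones by doubling, as in \cite{ES}. What we add is the observation that these tools already suffice.

\medskip\noindent
\emph{Organization of the paper.} Section~\ref{sec: notions} describes the domains near the ghost. The residue identity is proved in Section~\ref{sec: residue}, and Theorem~\ref{thm: main} is deduced from it in Section~\ref{sec: obstructions}. Section~\ref{sec: examples} contains the proof of Theorem~\ref{thm: type A} and an example.

\section{Basic notions for forming ghosts}\label{sec: notions}

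Throughout, $\nu$ is large, and $C$ denotes positive constants which do not depend on $\nu$ or on the radius $r$ introduced below.

\subsection{Core and necks}\label{subsec: necks}

Let $Q$ be the connected component of $\Sigma_y$ which contains $p$, and let $\Gamma\subset H$ be its stabilizer. The set $P$ of nodes of $Q$ over $\ddot n$ is a single $\Gamma$-orbit. For $q\in P$ choose $g_q\in\Gamma$ with $g_qp=q$, taking $g_p=1$.

Choose holomorphic coordinates $w$ on $\Sigma_\bullet$ and $z$ on $Q$, centered at $p$ and defined near the closed unit disk, with $h^*w=\zeta_dw$ and $h^*z=\zeta_d^{-1}z$. At a boundary node the stabilizer is trivial and we use upper half-disks. Put $w_q=w\circ g_q^{-1}$ and $z_q=z\circ g_q^{-1}$. Since $H$ is abelian, $h$ acts in the same way on all of these coordinates.

Convergence of the domains, in the usual topology on admissible covers \cite{ACV}, means that $\Sigma_\nu$ is obtained from the limit in two steps. The complex structure $j$ is replaced by an invariant one $j_\nu\to j$, equal to $j$ near the coordinate disks and the boundary. Then the nodes are plumbed by
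$$w_qz_q=\tau_\nu,\qquad 0\neq\tau_\nu\to0.$$
By equivariance $\tau_\nu$ does not depend on $q$. It is real for boundary nodes. Thus $\Sigma_\nu$ contains the surface
$$S_\nu=K\cup\bigcup_{q\in P}\{|\tau_\nu|\le|w_q|\le1\},\qquad K=Q\setminus\bigcup_{q\in P}\{|z_q|<1\},$$
which consists of the \emph{core} $K$ and the \emph{necks}. Define $\rho=|\tau_\nu|$ on $K$ and $\rho=|w_q|$ on the necks, and set $S_\nu(r)=\{\rho\le r\}$. On the necks we write $w_q=e^{s+i\theta}$ and use the metric $ds^2+d\theta^2$. On $K$ we use a convergent sequence of metrics conformal to $j_\nu$.

We need only two properties of Gromov convergence:
\begin{enumerate}
\item[(G1)] $u_\nu\to u_\bullet$ in $C^1$ on compact subsets of $\{0<|w_q|\le1\}$;
\item[(G2)] $\lim_{r\to0}\limsup_{\nu}\sup_{S_\nu(r)}\operatorname{dist}(u_\nu,y)=0$.
\end{enumerate}
The hypothesis on $J_\nu$ is used in the following form, with the coordinate disks chosen small:
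\begin{enumerate}
\item[(J)] If $\ddot n$ is stacky, then $J_\nu=J_0$ over $S_\nu$. If $\ddot n$ is a boundary node, then $|J_\nu-J_0|\le C\rho$ over $S_\nu$, near $y$.
\end{enumerate}
The latter bound holds because $J_\nu=J_0$ on the ghost side of each neck, while on the other side the $J_\nu$ have uniformly bounded derivatives in $w_q$.

\subsection{Holomorphic $1$-forms}

\begin{lemma}\label{lem: forms}
Let $Q$ be closed. After passing to a subsequence, every $\eta\in H^{1,0}(Q)$ is the $C^\infty$-limit of $j_\nu$-holomorphic $1$-forms $\eta_\nu$ on $Q$.
\end{lemma}

\begin{proof}
The spaces $H^{1,0}(Q,j_\nu)$ and $H^{1,0}(Q,j)$ all have dimension equal to the genus. By elliptic estimates, $L^2$-orthonormal bases of the former subconverge to an orthonormal system in the latter, which is therefore a basis.
\end{proof}

\section{A residue identity}\label{sec: residue}

In this section $Q$ is any closed connected Riemann surface, with $P$, $j_\nu$, $\tau_\nu$ and $S_\nu$ as above. There is no group action. The operator $\dbar$ refers to $j_\nu$ and the standard complex structure on $\C^n$.

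\begin{proposition}\label{prop: residue}
Let $k\ge1$ and $0<r_0\le1$, and let $f_\nu\colon S_\nu(r_0)\to\C^n$ be Lipschitz maps such that:
\begin{enumerate}
\item[(F1)] $f_\nu$ has mean zero on $\partial K$, and $|\dbar f_\nu|\le C(|f_\nu|+\rho)\,|df_\nu|$ almost everywhere;
\item[(F2)] on each circle $\{|w_q|=r\}$, the Fourier coefficients of $f_\nu$ of index $1,\dots,k-1$ vanish;
\item[(F3)] $\lim_{r\to0}\limsup_\nu\sup_{S_\nu(r)}|f_\nu|=0$;
\item[(F4)] on each fixed circle $\{|w_q|=r\}$, the $f_\nu$ are uniformly Lipschitz and converge uniformly to the restriction of a map $f_q(w)=a_qw^k+O(|w|^{k+1})$.
\end{enumerate}
Let $\eta_\nu\to\eta$ be $j_\nu$-holomorphic $1$-forms on $Q$ which vanish to order at least $k-1$ at each $q\in P$, and write $\eta=(b_qz_q^{k-1}+O(z_q^k))\,dz_q$. Then
$$\sum_{q\in P}b_qa_q=0.$$
\end{proposition}

\begin{proof}
We drop the index from $f_\nu$ and $\tau_\nu$, and set $\gamma=k-\frac14$. Let $\omega_0$ be the standard symplectic form on $\C^n$. By (F1) and (F3) we may shrink $r_0$ so that $|f_s+if_\theta|\le\frac1{8k}|f_\theta|$ in every local holomorphic coordinate $s+i\theta$ on $S_\nu(r_0)$. Then
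\begin{equation}\label{eq: pointwise}
|f_s|\le2|f_\theta|,\qquad \omega_0(f_s,f_\theta)=|f_\theta|^2+\omega_0(f_s+if_\theta,f_\theta)\ge\big(1-\tfrac1{8k}\big)|f_\theta|^2.
\end{equation}

\step{Step 1: Decay of the energy.} For $s$ between $s_0=\log|\tau|$ and $s_1=\log r_0$, put
$$F(s)=\int_{S_\nu(e^s)}f^*\omega_0,\qquad E(s)=\sum_{q}\int_{|w_q|=e^s}|f_\theta|^2\,d\theta .$$
By \eqref{eq: pointwise}, $F'\ge(1-\frac1{8k})E$ and $\|df\|^2_{L^2(K)}\le CF(s_0)$. Write $f=\sum_{\ell\in\Z}c_{q,\ell}(s)e^{i\ell\theta}$ on the necks. We have $\ell\le\ell^2/k$ unless $0<\ell<k$, so Stokes' theorem and (F2) give the Wirtinger inequality
\begin{equation}\label{eq: wirtinger}
F=\pi\sum_{q,\ell}\ell\,|c_{q,\ell}|^2\le\frac\pi k\sum_{q,\ell}\ell^2|c_{q,\ell}|^2=\frac{E}{2k}.
\end{equation}
Therefore
$$(e^{-2\gamma s}F)'\ge\big(1-\tfrac1{8k}-\tfrac\gamma k\big)e^{-2\gamma s}E=\tfrac1{8k}\,e^{-2\gamma s}E.$$
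We integrate from $s_0$ to $s_1$. Since $F(s_1)\le C$ by (F4) and \eqref{eq: wirtinger}, we obtain
\begin{equation}\label{eq: decay}
|\tau|^{-2\gamma}\|df\|_{L^2(K)}^2+\int_{s_0}^{s_1}e^{-2\gamma s}E(s)\,ds\le C.
\end{equation}
By the Cauchy--Schwarz inequality it follows that, for each fixed $\beta>0$,
\begin{equation}\label{eq: CS}
\int_{s_0}^{s}e^{(\beta-\gamma)\sigma}\sqrt{E(\sigma)}\,d\sigma\le Ce^{\beta s}.
\end{equation}

\step{Step 2: Decay of the map.} The core is compact and connected, and $f$ has mean zero on $\partial K$. The Poincar\'e and trace inequalities therefore bound $\|f\|_{L^2(K)}$ and $\|f\|_{L^2(\partial K)}$ by $C\|df\|_{L^2(K)}$. With \eqref{eq: decay} this gives
\begin{equation}\label{eq: core}
\|f\|_{L^2(\partial K)}\le C|\tau|^\gamma,\qquad\int_K|df|\le C|\tau|^\gamma,\qquad\int_K|f|\,|df|\le C|\tau|^{2\gamma}.
\end{equation}
Integrating $f_s$ along a neck and using \eqref{eq: CS} with $\beta=\gamma$, we find
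\begin{equation}\label{eq: neck}
\|f(s,\cdot)\|_{L^2(S^1)}\le C|\tau|^\gamma+2\int_{s_0}^s\sqrt{E(\sigma)}\,d\sigma\le Ce^{\gamma s}.
\end{equation}

\step{Step 3: Stokes' theorem.} Fix $0<r\le r_0$. Since $\eta_\nu$ is closed and of type $(1,0)$,
\begin{equation}\label{eq: stokes}
\sum_q\oint_{|w_q|=r}f\,\tau^{-k}\eta_\nu=\int_{S_\nu(r)}\dbar f\wedge\tau^{-k}\eta_\nu .
\end{equation}
We have $|\eta_\nu|\le C$ on $K$, and $|\eta_\nu|\le C|z_q|^k=C|\tau|^ke^{-ks}$ on the necks. By (F1), \eqref{eq: core} and \eqref{eq: neck}, the norm of the right-hand side of \eqref{eq: stokes} is at most
$$C\big(|\tau|^{2\gamma-k}+|\tau|^{1+\gamma-k}\big)+C\int_{s_0}^{\log r}\big(e^{(2\gamma-k)s}+e^{(1+\gamma-k)s}\big)\,e^{-\gamma s}\sqrt{E(s)}\,ds.$$
Both exponents $2\gamma-k$ and $1+\gamma-k$ are at least $\frac12$, and $s\le0$. By \eqref{eq: CS} with $\beta=\frac12$, this expression is at most $C(|\tau|^{1/2}+r^{1/2})$.

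Now let $\nu\to\infty$. On $\{|w_q|=r\}$ we have $z_q=\tau/w_q$, so $\tau^{-k}\eta_\nu$ converges uniformly to $-b_qw_q^{-k-1}dw_q$. By (F4),
$$\Big|\sum_qb_q\oint_{|w|=r}f_q(w)\,\frac{dw}{w^{k+1}}\Big|\le Cr^{1/2}.$$
Each integral equals $2\pi i\,a_q+O(r)$. Letting $r\to0$ completes the proof.
\end{proof}

\section{Obstructions from ghosts on singularities}\label{sec: obstructions}

\subsection{Interior ghosts}\label{subsec: interior}

\begin{proof}[Proof of Theorem~\ref{thm: main}(1)]
Use the exponential map of an $H$-invariant metric to identify a neighborhood of $y$ in $V_\chi$ with a ball in $T_yV_\chi=\C^n$. Then $J_0(0)=i$, the group $H$ acts complex linearly, and the only possible eigenvalues of $h$ are $1$ and $\zeta_d^k$. If a map satisfies $v(\zeta_dw)=hv(w)$, then its Fourier coefficients on a circle satisfy $hc_\ell=\zeta_d^\ell c_\ell$. Consequently
\begin{equation}\label{eq: modes}
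c_\ell=0\qquad\text{for }0<\ell<k.
\end{equation}

We first check \eqref{eq: expansion}. The map $v=\pi_\chi\circ u_\bullet$ satisfies $|\dbar v|\le C|v|\,|dv|$ near $p$. Hence the lowest nonzero homogeneous term of its Taylor series, if there is one, is holomorphic. By \eqref{eq: modes} this term has degree at least $k$. This proves \eqref{eq: expansion}, and it shows that $ha=\zeta_d^ka$. If $k<d$, it follows that $a\in N_\chi$. So it suffices to show that the $\chi$-component $a_\chi$ of $a$ vanishes.

By (G2) and (J), for small $r_0$ the map $v_\nu=\pi_\chi\circ u_\nu\colon S_\nu(r_0)\to\C^n$ is defined, $\Gamma$-equivariant and $J_0$-holomorphic. Let $y_\nu$ be its mean over $\partial K$. Then $y_\nu$ is fixed by $\Gamma$, and $y_\nu\to0$. Set
$$A_\nu=\tfrac12\big(1-iJ_0(y_\nu)\big),\qquad f_\nu=A_\nu(v_\nu-y_\nu).$$
The real linear maps $A_\nu$ commute with $\Gamma$, converge to the identity, and satisfy $iA_\nu=A_\nu J_0(y_\nu)$. Thus
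$$2\,\dbar f_\nu=A_\nu\big(J_0(y_\nu)-J_0(v_\nu)\big)\,dv_\nu\circ j_\nu,$$
which gives (F1). Since $f_\nu$ is equivariant, (F2) is \eqref{eq: modes}. Conditions (F3) and (F4) follow from (G2) and (G1), with $a_q=g_qa$.

Choose $\eta_\nu\to\eta|_Q$ by Lemma~\ref{lem: forms}, and replace $\eta_\nu$ by $|\Gamma|^{-1}\sum_{g\in\Gamma}\chi(g)\,g^*\eta_\nu$. This does not change the limit. Now $h^*\eta_\nu=\zeta_d^{-k}\eta_\nu$, so $\eta_\nu$ contains only monomials $z_q^{\ell-1}dz_q$ with $\ell\equiv k\pmod d$. In particular it vanishes to order at least $k-1$ at each $q$. Moreover $b_q=\chi(g_q)^{-1}b_p$, and $b_p\ne0$ by hypothesis. Proposition~\ref{prop: residue} yields
$$b_p\sum_{q\in P}\chi(g_q)^{-1}g_qa=0.$$
The $\chi$-component of the left-hand side is $|P|\,b_p\,a_\chi$. Hence $a_\chi=0$.
\end{proof}

\subsection{Boundary ghosts}

\begin{proof}[Proof of Theorem~\ref{thm: main}(2)]
Let $\psi$ be a local parametrization of $L$ by $\R^n$ with $\psi(0)=y$. The map
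$$x+ix'\mapsto\exp_{\psi(x)}\big(J_0\,d\psi_x(x')\big)$$
defines a chart of $M$ in which $L=\R^n$ and $J_0=i$ along $\R^n$. By (G2) and (J), in this chart
\begin{equation}\label{eq: boundary}
|\dbar u_\nu|\le C\big(|\operatorname{Im}u_\nu|+\rho\big)\,|du_\nu|\qquad\text{on }S_\nu(r_0)
\end{equation}
for small $r_0$.

Let $\widehat Q$ be the double of $Q$. The coordinates $z_q$ and $w_q$ extend to full disks by reflection. Since $\tau_\nu$ is real, the double of $S_\nu$ along $S_\nu\cap\partial\Sigma_\nu$ is the surface which Section~\ref{subsec: necks} associates with $\widehat Q$. Extend $u_\nu$ to the double by $\hat u_\nu(\bar x)=\overline{u_\nu(x)}$. This map is Lipschitz and still satisfies \eqref{eq: boundary}. Its mean $y_\nu$ over the boundary of the doubled core is real and tends to $0$.

Set $f_\nu=\hat u_\nu-y_\nu$ and $k=1$. Since $|\operatorname{Im}\hat u_\nu|\le|f_\nu|$, condition (F1) holds. Condition (F2) is empty, and (F3) follows from (G2). The derivative of $u_\bullet$ at $q$ is complex linear and preserves the real axis. Hence both $u_\bullet$ and its reflection equal $a_qw_q+O(|w_q|^2)$, where
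$$a_q=du_\bullet(\partial/\partial\operatorname{Re}w_q)\in\R^n=T_yL.$$
Together with (G1) this gives (F4).

Each $\eta\in H^{1,0}_\R(Q)$ extends to $\widehat Q$ by Schwarz reflection. By Lemma~\ref{lem: forms} and Proposition~\ref{prop: residue},
$$\sum_{q\in P}\eta(\xi_q)\,a_q=0,\qquad\text{where }\xi_q=\partial/\partial\operatorname{Re}z_q\in T_q\partial Q.$$
Write $\Theta$ as a sum of tensors $\eta\otimes v$, pair this identity with $v$, and add. The result is $\sum_q\langle a_q,\Theta(\xi_q)\rangle=0$. By equivariance, $a_q=g_qa_p$ and $\Theta(\xi_q)=g_q\Theta(\xi_p)$. All the summands are therefore equal, and so $\langle a_p,\Theta(\xi_p)\rangle=0$.
\end{proof}

\section{Examples and discussion}\label{sec: examples}

\subsection{Compound $A_{m-1}$-singularities}

It is enough to write down the required forms. They are the classical differentials on a cyclic cover. The comparison of $\chi$ with $\chi^{-1}$ below is the one made in \cite{HKTY} by means of the Chevalley--Weil formula.

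\begin{proof}[Proof of Theorem~\ref{thm: type A}]
Identify the coarse curve of $\mathscr{C}_\gh$ with the Riemann sphere or with the closed upper half-plane, using a coordinate $x$ in which $\ddot n=\infty$. Then $\Sigma_y$ is an $H$-cover of it. Let $x_1,\dots,x_b$ be the remaining stacky points, $b\ge2$, with local monodromies $h_1,\dots,h_b\in H$. Since $\chi$ is faithful, $\chi(h_j)=e^{2\pi i\alpha_j}$ with $0<\alpha_j<1$. At a point over $x_j$ with ramification index $d_j$, the form $(x-x_j)^{-\alpha_j}dx$ vanishes to order $d_j(1-\alpha_j)-1\ge0$. Likewise $(x-x_j)^{\alpha_j-1}dx$ is holomorphic there.

\step{Interior ghosts.} The function $\phi=\prod_j(x-x_j)^{\alpha_j}$ lifts to a single-valued function on $\Sigma_y$ with $g^*\phi=\chi(g)\phi$. Put $\alpha=\sum_j\alpha_j$. Near $p$, up to units, $x=z^{-d}$ and $\phi=z^{-d\alpha}$. Applying $h$ shows that $d\alpha\equiv k\pmod d$. As $\chi$ is faithful and $h\ne1$, we have $k<d$, so $\alpha=l+k/d$ with $l=\lfloor\alpha\rfloor$, and $\alpha\notin\Z$.

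Replacing $\chi$ by $\chi^{-1}$ replaces $\alpha$ by $b-\alpha$. Since $b\ge2$, we may thus assume that $\alpha>1$, that is, $l\ge1$. Then
$$\eta=x^{l-1}\,dx/\phi$$
lies in $H^{1,0}(\Sigma_y)_\chi$ and vanishes at $p$ to order exactly $d\alpha-dl-1=k-1$. Theorem~\ref{thm: main}(1) applies.

\step{Boundary ghosts.} Now take $\phi=\prod_j(x-x_j)^{\alpha_j}(x-\bar x_j)^{1-\alpha_j}$, which again satisfies $g^*\phi=\chi(g)\phi$, and put
$$\eta=\frac{x^{b-2}\,dx}{\phi},\qquad\eta'=\frac{x^{b-2}\,\phi\,dx}{\prod_j(x-x_j)(x-\bar x_j)}.$$
Both forms are holomorphic on $\Sigma_y$, and both are nonzero at $p$, where they behave like $dx/x^2$. Along the boundary $|\phi|^2=\prod_j|x-x_j|^2$, so $\eta'=\bar\eta$ there. Hence $\eta_1=\frac12(\eta+\eta')$ and $\eta_2=\frac1{2i}(\eta-\eta')$ belong to $H^{1,0}_\R(\Sigma_y)$.

Identify $W$ with $\C$ so that $H$ acts by $\chi^{-1}$. For $\lambda\in W$, the tensor $\Theta=\eta_1\otimes\lambda+\eta_2\otimes i\lambda$ restricts on the boundary to the $W$-valued form $\lambda\eta$. It is $H$-invariant because $g^*\eta=\chi(g)^{-1}\eta$. As $\lambda$ varies, $\Theta(\xi_p)$ runs through $W$. Theorem~\ref{thm: main}(2) applies.
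\end{proof}

\subsection{The case $k=d$}

\begin{example}\label{ex: k=d}
Let $G=H=\mu_4$ act on $M=\C^4$, with its standard structures, by
$$g\cdot(v_0,v_1,v_2,v_3)=(v_0,gv_1,g^2v_2,g^3v_3).$$
Then $\Y$ is the $v_0$-axis, and the coordinate projections make $J_0$ adapted. Let $\chi(g)=g^2$. For $\varepsilon_\nu\to0$ consider
$$\Sigma_\nu=\{(x,t)\mid t^4=x^6-\varepsilon_\nu^6,\ |x|\le1\},\qquad g\cdot(x,t)=(x,gt),\qquad u_\nu=(x,0,0,0).$$
The boundary is mapped to the invariant Lagrangian $\{|v_0|=1,\ v_2\in\R,\ v_3=\bar v_1\}$. The limit has the interior ghost $t^4=x^6-1$, attached at the two points over $x=\infty$. Here $h=-1$ and $k=d=2$. The form $x\,dx/t^2$ lies in $H^{1,0}(\Sigma_y)_\chi$ and has a simple zero at each node. However, $u_\bullet(w)=(w^2,0,0,0)$, so the component of $a$ along $\Y$ is not zero.
\end{example}

\appendix

\section{Nodal ghosts}\label{app: nodal}

Suppose that $\Sigma_y$ is nodal. Holomorphic $1$-forms are then understood as sections of the dualizing sheaf: they may have simple poles, with opposite residues, on the two branches of each internal node. The surface $(Q,j_\nu)$ is replaced by a smooth surface $Q_\nu$ in which the internal nodes are plumbed. Accordingly, the core becomes the union $K_\nu$ of a fixed compact surface $K'$ and of flat cylinders $[0,T]\times S^1$, whose lengths $T$ tend to infinity.

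A bordered nodal curve doubles to a closed nodal curve, so we may assume that $Q$ is closed. The smoothness of $Q$ was used only for Lemma~\ref{lem: forms}, including the bound $|\eta_\nu|\le C$ on the core, and for \eqref{eq: core}. We verify these two points.

\step{Holomorphic $1$-forms.} The spaces $H^{1,0}(Q_\nu)$ and $H^{1,0}(Q)$ have dimension equal to the arithmetic genus of $Q$. Choose bases of $H^{1,0}(Q_\nu)$ which are orthonormal in $L^2$ over the complement of the subcylinders $[1,T-1]\times S^1$. By interior estimates, and by the maximum principle on the cylinders, these forms are uniformly bounded. They therefore subconverge away from the internal nodes, and the limits have at most simple poles. The residues are opposite, because the two ends of a cylinder are homologous. So the limits form a basis of $H^{1,0}(Q)$, as required.

\step{The estimate on the core.} Put $D=\|df\|_{L^2(K_\nu)}$. Step 1 in the proof of Proposition~\ref{prop: residue} is unchanged and gives $D\le C|\tau|^\gamma$. On one of the cylinders write $f=\sum_\ell c_\ell(s)e^{i\ell\theta}$, and set
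$$F=\pi\sum_\ell\ell\,|c_\ell|^2,\qquad E=\int_{S^1}|f_\theta|^2\,d\theta,\qquad\delta(s)=\min(s,T-s).$$
Then $|F|\le\frac12E$, while $F'\ge\frac78E$ by Stokes' theorem and \eqref{eq: pointwise}. Hence $(e^\delta F)'\ge\frac38e^\delta E$. Integrate this between a point of $[0,1]$ and a point of $[T-1,T]$ at which $E\le D^2$. We get $\int_0^Te^\delta E\,ds\le CD^2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq: internal}
\int_0^T\sqrt{E}\,ds\le CD.
\end{equation}
In particular, any two of the loops $f(s,\cdot)$ are within $CD$ of each other in $L^2(S^1)$.

By the Poincar\'e and trace inequalities, on each component of $K'$ the map $f$ is within $CD$ of a constant, both in $L^2$ of the component and in $L^2$ of its boundary. Since $K_\nu$ is connected, these constants differ by at most $CD$. Since $f$ has mean zero on $\partial K_\nu$, they all have norm at most $CD$. So the $L^2$-norm of $f$ is at most $CD$ on $K'$, on $\partial K_\nu$, and on every circle of the cylinders. Combined with \eqref{eq: internal}, this yields
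$$\|f\|_{L^2(\partial K_\nu)}\le CD,\qquad\int_{K_\nu}|df|\le CD,\qquad\int_{K_\nu}|f|\,|df|\le CD^2,$$
and \eqref{eq: core} follows. Thus Proposition~\ref{prop: residue} and Theorem~\ref{thm: main} hold for nodal ghosts.

\end{document}
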